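\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\title{A Short Consistency Proof for Multi-Time Schr\"odinger Equations with Particle Creation\\ and Ultraviolet Cut-Off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}
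\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
A multi-time wave function has to solve one Schr\"odinger equation for each of its time variables. If particles can be created, these equations form an infinite overdetermined system. Lill, Nickel, and Tumulka proved existence and uniqueness of smooth solutions for a model of Dirac particles with emission, absorption, and an ultraviolet cut-off. We give a shorter and more elementary proof, for the same equations and the same initial data. The solution is a single Dyson series in which each fermion has its own upper limit of integration. Uniqueness and propagation locality come from one integral inequality. We also show by a counterexample that the summability clause of the original theorem fails if read literally. We prove it in corrected form for all data, and in its literal form for a dense subspace. Uniqueness holds in a class that includes both forms.
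\end{abstract}

\tableofcontents

\section{Introduction}

An ordinary wave function $\Psi(t,\bx_1,\ldots,\bx_N)$ assigns amplitudes to simultaneous configurations. A \emph{multi-time wave function} $\Phi$ extends it to spacelike configurations of space-time points \cite{DFP,Bloch}, so that
\be\label{equal}
\Psi(t,\bx_1,\ldots,\bx_N)=\Phi\bigl((t,\bx_1),\ldots,(t,\bx_N)\bigr).
\ee
Each time variable of $\Phi$ comes with an evolution equation. The system is called \emph{consistent} if it has a unique joint solution for a dense set of initial data.

\subsection{Model and Goals}

We study the model of Petrat and Tumulka \cite{PTqft}, in which $M$ fermions emit and absorb bosons, with the ultraviolet cut-off of Lill, Nickel, and Tumulka \cite{LNT}. Our goal is a short proof of the consistency theorem \cite[Theorem~1]{LNT}.

Let $W_k(s)$ be the interaction term of the $k$-th fermion in the interaction picture. We show that the solution is the free multi-time evolution applied to
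\be\label{idea}
\cT\exp\Bigl(-i\sum_{k=1}^M\int_0^{x_k^0}W_k(s)\,ds\Bigr)\Psi_0 ,
\ee
where $\cT$ orders the factors by the \emph{absolute value} of their times. On each sector of fixed boson number, the $n$-th term is of size $C^n/\sqrt{n!}$ in every Sobolev norm, which gives spatial regularity. The time $x_k^0$ occurs only as a limit of integration, so differentiating with respect to it just inserts a factor $W_k(x_k^0)$. At admissible configurations this factor can be moved to the left end of the product, and that is the $k$-th evolution equation.

We obtain every assertion of \cite[Theorem~1]{LNT}, with one necessary correction. The summability property stated there is an integral over exponentially many sheets of configuration space, and it can diverge (Proposition~\ref{prop:counter}). It holds if sheets that differ by a relabeling of the bosons are counted once.

\subsection{Comparison to Prior Works}

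The only earlier proof known to us is that of \cite{LNT}. It obtains self-adjointness from a commutator theorem and regularity from Huang's theorem on invariant domains. It proves support bounds twice, by the Trotter formula and by a current balance. It then builds $\Phi$ by induction on the number of distinct times, which requires regularity in parameters, an extension property, and a gluing argument where two times cross. None of these steps occurs here, and we use no result of \cite{LNT}.

Our ingredients have the following sources. Giving each fermion a time variable while treating the bosons in the interaction picture goes back to Dirac, Fock, and Podolsky \cite{DFP}. Deckert and Nickel \cite{DN} made this rigorous for a scalar field. They use ordered products of propagators, and they combine a vanishing commutator with finite propagation speed, as we do term by term in Lemma~\ref{lem:comm}. Dyson series \cite{Dyson} were applied to bounded multi-time Hamiltonians in \cite{PTpot}. Their convergence for interactions bounded by the square root of the number operator is known; see \cite{FU}. Our self-adjointness proof is Carleman's argument for Jacobi matrices \cite[Ch.~VII]{Ber}; see also \cite{Fal}. In the uniqueness proof we keep the induction on the number of times from \cite{PTqft,LNT}. Its Baire category step imitates the usual proof of the Corominas--Sunyer Balaguer theorem \cite{CS}.

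Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:single} and~\ref{sec:multi} contain the proofs, and Section~\ref{sec:concl} a summary.

\section{The Physical Model}\label{sec:model}

The definitions in this section are those of \cite{LNT}, in lighter notation.

\subsection{Single-Time Formulation With Cut-Off}

There are $M\ge1$ fermions $x_1,\ldots,x_M$ and a variable number $N$ of bosons $y_1,\ldots,y_N$. The letter $z$ stands for a particle of either kind. The Hilbert space $\sH$ consists of the elements $\Psi=(\Psi^{(N)})_{N\geq 0}$ of
\[
\bigoplus_{N=0}^\infty L^2\bigl(\RRR^{3M+3N},(\CCC^4)^{\otimes(M+N)}\bigr)
\]
that are antisymmetric in the fermions and symmetric in the bosons.

Let $h_z=-i\boldsymbol\alpha\cdot\nabla_{\bz}+m_z\beta$ be the Dirac operator of particle $z$, with mass $m_x$ or $m_y$, and let $H_0=\sum_zh_z$. We use the standard properties of the free evolution \cite[Ch.~1]{Thaller}: $e^{-ith_z}$ is a strongly continuous unitary group on every Sobolev space, it enlarges supports by at most $|t|$ in the variable $\bz$, and it acts pointwise in the other position variables.

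Fix $\delta>0$, a real function $\varphi\in C_c^\infty(\RRR^3)$ supported in the ball $B_\delta(0)$, and complex $4\times4$ matrices $g_1,\ldots,g_4$. Write $g_{k,\nu}$ for $g_\nu$ acting on the spin of $x_k$, and $\nu_\ell$ for the spin index of $y_\ell$. Absorption and emission by $x_k$ are given on the $N$-th sector by
\begin{align}
(A_k\Psi)(\bx,\by)&=\sqrt{N+1}\sum_{\nu=1}^4g_{k,\nu}^\dagger\int d^3\tilde\by\;\varphi(\tilde\by-\bx_k)\,\Psi^{(N+1)}_{\nu_{N+1}=\nu}(\bx,\by,\tilde\by),\label{Adef}\\
(E_{k\ell}\Psi)(\bx,\by)&=\frac1{\sqrt N}\,g_{k,\nu_\ell}\,\varphi(\by_\ell-\bx_k)\,\Psi^{(N-1)}(\bx,\by\setminus\by_\ell),\label{Edef}
\end{align}
where $\bx=(\bx_1,\ldots,\bx_M)$, $\by=(\by_1,\ldots,\by_N)$, and $\by\setminus\by_\ell$ omits the $\ell$-th boson together with its spin index. The Hamiltonian is
\be
H=H_0+V,\qquad V=\sum_{k=1}^MV_k,\qquad V_k=A_k+\sum_{\ell=1}^NE_{k\ell}.
\ee

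\subsection{Multi-Time Formulation With Cut-Off}

We write a space-time configuration as $(\tau,\bq)$, where $\tau=(z^0)_z\in\RRR^{M+N}$ lists the times and $\bq=(\bz)_z$ the positions. Two particles \emph{keep their safety distance} if
\be
|\bz-\bz'|>|z^0-z'^0|+d(z,z'),
\ee
with $d=2\delta$ for two fermions, $d=\delta$ for a fermion and a boson, and $d=0$ for two bosons. The set $\sS_\delta$ consists of the configurations, with any $N$, in which all pairs with different times keep their safety distance. In the larger set $\widehat\sS_\delta$, this is required only of pairs of fermions.

For a partition $P=\{P_1,\ldots,P_J\}$ of the $M+N$ particles, let $\sS^P_\delta\subset\sS_\delta$ be the set where the members of each $P_j$ have a common time $\theta_j$ and members of different blocks keep their safety distance. It is open in the coordinates $(\theta_1,\ldots,\theta_J,\bq)$. A spinor-valued function $\Phi$ on $\sS_\delta$ is \emph{smooth} if it is smooth on every $\sS^P_\delta$.

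Define $A_k\Phi$ and $E_{k\ell}\Phi$ by \eqref{Adef} and \eqref{Edef}, where all particles retain their times and the additional boson in \eqref{Adef} sits at $(x_k^0,\tilde\by)$. The \emph{multi-time equations} require, for all $N$, $P$, and $j$, that
\be\label{multi}
i\frac{\partial\Phi}{\partial\theta_j}=\sum_{z\in P_j}h_z\Phi+\sum_{x_k\in P_j}\Bigl(A_k\Phi+\sum_{y_\ell\in P_j}E_{k\ell}\Phi\Bigr)\qquad\text{on }\sS_\delta^P.
\ee
The initial condition is $\Phi(0,\bq)=\Psi_0(\bq)$.

\section{Results}\label{sec:results}

\subsection{Supports and Admissible Initial Data}

Let $\supp_{3x}\Psi\subseteq\RRR^3$ be the closure of the set of fermion positions that occur in the support of $\Psi$, and define $\supp_{3y}\Psi$ likewise with bosons. For closed $X\subseteq\RRR^3$ put $\Gr(X,t)=\{\bz:\dist(\bz,X)\le t\}$, where $\dist(\bz,\emptyset)=\infty$. On each sector we use the Sobolev norms $\|f\|_p^2=\sum_{|\alpha|\le p}\|\partial^\alpha f\|^2$.

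The space $\sH_c^\infty$ of admissible initial data consists of the smooth $\Psi\in\sH$ for which $\supp_{3x}\Psi$ and $\supp_{3y}\Psi$ are compact and
\be\label{data}
\sum_NN^m\|\Psi^{(N)}\|_p^2<\infty\qquad\text{for all }m,p\in\NNN_0.
\ee

\subsection{Theorem About Multi-Time Evolution}

For $\tau\in\RRR^{M+N}$, we call the open set $\Sigma_\tau=\{\bq:(\tau,\bq)\in\sS_\delta\}$ a \emph{sheet}, and we write $\|\Phi\|_{\Sigma_\tau}$ for the $L^2$ norm of $\Phi(\tau,\cdot)$ on it. Consider three conditions, each required for every finite set $\Theta\subset\RRR$:
\begin{align}
\sum_NN^m\sum_{\tau\in\Theta^{M+N}}\|\Phi\|_{\Sigma_\tau}^2&<\infty\qquad\text{for }m=0,1,\label{literal}\\
\sum_NN^m\max_{\tau\in\Theta^{M+N}}\|\Phi\|_{\Sigma_\tau}^2&<\infty\qquad\text{for all }m\in\NNN_0,\label{sheetwise}\\
\sup_N\;\max_{\tau\in\Theta^{M+N}}\|\Phi\|_{\Sigma_\tau}&<\infty.\label{bounded}
\end{align}
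Condition \eqref{literal} is the summability property of \cite{LNT}, with Lebesgue measure on every sheet. Each of the first two conditions implies the third.

\begin{theorem}\label{thm}
Let $\Psi_0\in\sH_c^\infty$. Then \eqref{multi} has a smooth solution $\Phi$ on $\sS_\delta$ with initial datum $\Psi_0$ that satisfies \eqref{sheetwise}. No other smooth solution with this datum satisfies \eqref{bounded}. Moreover:
\begin{enumerate}
\item $\Phi$ is antisymmetric in the fermions and symmetric in the bosons.
\item Its restriction to equal times, as in \eqref{equal}, is $\Psi_t=e^{-iHt}\Psi_0$.
\item $\Phi$ vanishes at every configuration in which, for some $k$ or some $\ell$,
\be\label{outside}
\begin{aligned}
&\bx_k\notin\Gr(\supp_{3x}\Psi_0,|x_k^0|)\\
\text{or}\quad&\by_\ell\notin\Gr(\supp_{3y}\Psi_0,|y_\ell^0|)\cup\Gr(\supp_{3x}\Psi_0,|y_\ell^0|+\delta).
\end{aligned}
\ee
\item If $\sup_N\lambda^N\|\Psi_0^{(N)}\|<\infty$ for all $\lambda>0$, then $\Phi$ also satisfies \eqref{literal}.
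\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:counter}
For every choice of the parameters of the model, there is a $\Psi_0\in\sH_c^\infty$ for which no smooth solution satisfies \eqref{literal}.
\end{proposition}

\noindent{\bf Remarks.}
\begin{enumerate}
\item {\it Counting sheets.} Up to relabeling of the bosons, there are at most $|\Theta|^M(N+1)^{|\Theta|}$ vectors $\tau\in\Theta^{M+N}$. So \eqref{sheetwise} yields \eqref{literal}, even for all $m$, if one sheet is taken from each class. The argument from unitarity in \cite[Sec.~5.3, item (i)]{LNT} does not account for the number of sheets in a class.
\item {\it The literal statement.} The data in item 4 include all those with finitely many nonzero sectors. On this dense subspace, \cite[Theorem~1]{LNT} holds without any change.
\item {\it Larger domain.} The construction directly gives the solution on $\widehat\sS_\delta$ considered in \cite[Remark~5]{LNT}; see \eqref{individual}.
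\end{enumerate}

\subsection{Lemmas About Single-Time Evolution}

For a sequence $a=(a_N)_{N\ge0}$ of nonnegative numbers, with $a_{-1}=0$, and for $\lambda>0$, put
\[
(Sa)_N=\sqrt{N+1}\,(a_{N-1}+a_{N+1}),\qquad|a|_\lambda=\sup_N\lambda^Na_N,\qquad c_\lambda=3\max(\lambda,\lambda^{-1}).
\]
Similarly, put $|\Psi|_{p,\lambda}=\sup_N\lambda^N\|\Psi^{(N)}\|_p$. Let
\[
W_k(s)=e^{isH_0}V_ke^{-isH_0},\qquad W(s)=\sum_kW_k(s).
\]
These operators connect only adjacent sectors. They therefore act on arbitrary sequences $(\Psi^{(N)})$ of $L^2$ functions, whether or not the norms are summable.

\begin{lemma}[Sector bounds]\label{lem:bounds}
There are constants $C_p$ such that, for all $n$, $p$, and $\lambda$,
\begin{align}
|S^na|_{\lambda/2}&\le c_\lambda^n\sqrt{n!}\;|a|_\lambda,\label{Sn}\\
\|(W_k(s)\Psi)^{(N)}\|_p&\le C_p\sqrt{N+1}\,\bigl(\|\Psi^{(N-1)}\|_p+\|\Psi^{(N+1)}\|_p\bigr),\label{W1}\\
|W_{k_1}(s_1)\cdots W_{k_n}(s_n)\Psi|_{p,\lambda/2}&\le(C_pc_\lambda)^n\sqrt{n!}\;|\Psi|_{p,\lambda}.\label{Wn}
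\end{align}
\end{lemma}

\begin{lemma}[Self-adjointness]\label{lem:sa}
$H$ is essentially self-adjoint on $\sH_c^\infty$. Denote its closure again by $H$. For $\Psi_0\in\sH_c^\infty$ we have, in each sector,
\be\label{dyson}
e^{itH_0}e^{-itH}\Psi_0=\sum_{n=0}^\infty(-i)^n\int_0^tds_1\cdots\int_0^{s_{n-1}}ds_n\,W(s_1)\cdots W(s_n)\Psi_0.
\ee
\end{lemma}

\section{Proofs: Single-Time Evolution}\label{sec:single}

\subsection{Sector Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
The number $(S^na)_N$ is a sum of at most $2^n$ terms. Each is at most $\sqrt{(N+1)\cdots(N+n)}\,a_{N'}$ for some $N'$ with $|N'-N|\le n$. Since $(N+1)\cdots(N+n)\le2^{N+n}n!$ and $2\sqrt2<3$, we get \eqref{Sn}.

Apart from constant spin matrices and the factors $\sqrt{N+1}$ and $N^{-1/2}$, the operators $A_k$ and $E_{k\ell}$ are the maps
\[
f(\bx_k,\tilde\by)\mapsto\int\varphi(\tilde\by-\bx_k)f(\bx_k,\tilde\by)\,d^3\tilde\by,
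\qquad f(\bx_k)\mapsto\varphi(\by_\ell-\bx_k)f(\bx_k),
\]
tensored with the identity in the remaining variables. By the Leibniz rule and the Cauchy--Schwarz inequality, these two maps are bounded in every Sobolev norm. They commute with derivatives in the remaining variables. Applying their bounds of order $\le p$ to each such derivative and summing the squares gives a bound in $\|\cdot\|_p$ that is independent of $N$. Since there are $N$ emission terms and $e^{isH_0}$ preserves $\|\cdot\|_p$, this proves \eqref{W1}. Iterating \eqref{W1} and using \eqref{Sn} gives \eqref{Wn}.
\end{proof}

We note a consequence. Let $B$ be a sum of at most $M$ operators of the form $\pm W_k(s)$, and let $\Xi$ be a boson-symmetric sequence. On such sequences, absorption and emission are adjoint to each other. With $j_N=\Im\langle\Xi^{(N)},B\,\Xi^{(N+1)}\rangle$ and $j_{-1}=0$, we thus have
\be\label{flux}
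\Im\langle\Xi^{(N)},(B\Xi)^{(N)}\rangle=j_N-j_{N-1},\qquad
|j_N|\le MC_0\sqrt{N+1}\,\|\Xi^{(N)}\|\,\|\Xi^{(N+1)}\|.
\ee

\subsection{Essential Self-Adjointness}

\begin{proof}[Proof of Lemma~\ref{lem:sa}]
By \eqref{data} and \eqref{W1}, $H$ is defined and symmetric on $\sH_c^\infty$. Let $\Xi\in\mathrm{dom}(H^*)$. Testing against $C_c^\infty$ functions in a single sector gives
\be\label{adjoint}
(H^*\Xi)^{(N)}=H_0\Xi^{(N)}+(V\Xi)^{(N)}
\ee
as distributions. So $H_0\Xi^{(N)}\in L^2$, which means that $\Xi^{(N)}$ lies in the domain of the self-adjoint Fourier multiplier $H_0$.

If $H^*\Xi=\pm i\Xi$, then \eqref{adjoint} and \eqref{flux} with $B=V$ give $\sum_{n\le N}\|\Xi^{(n)}\|^2=\pm j_N$. But $\sum_N|j_N|/\sqrt{N+1}<\infty$, so $\liminf|j_N|=0$. Hence $\Xi=0$, and $H$ is essentially self-adjoint.

By \eqref{adjoint}, $\Xi(t)=e^{itH_0}e^{-itH}\Psi_0$ satisfies $\Xi(t)=\Psi_0-i\int_0^tW(s)\Xi(s)\,ds$ in each sector. Iterate this $n$ times. As $|\Xi(s)|_{0,1}\le\|\Psi_0\|$, \eqref{Wn} bounds the remainder in $|\cdot|_{0,1/2}$ by $(3MC_0|t|)^n\|\Psi_0\|/\sqrt{n!}$, which tends to $0$.
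\end{proof}

\section{Proofs: Multi-Time Evolution}\label{sec:multi}

\subsection{Uniqueness}

We start with a Gronwall lemma for sequences. Fix $t_0<T$ and let $\Delta=\{(t,r):t_0\le t\le T,\ r>t\}$. The \emph{ray from time $s$ to $(t,r)$} is the segment of points $(u,r-|t-u|)$ with $u$ between $s$ and $t$. Both $s\le t$ and $s\geq t$ are allowed.

\begin{lemma}[Gronwall lemma]\label{lem:gronwall}
Let $a_N:\Delta\to[0,\infty)$, $N\in\NNN_0$, be lower semicontinuous and nonincreasing in $r$. Suppose that $b(t):=\sup_{r>t}|a(t,r)|_1$ is finite for each $t$, that $b(t_0)=0$, and that
\be\label{ray}
a(t,r)\le a(s,r-|t-s|)+C\,\Bigl|\int_s^tSa(u,r-|t-u|)\,du\Bigr|
\ee
holds entrywise for every ray in $\Delta$. Then $a=0$.
\end{lemma}

\begin{proof}
Put $w=|a|_{1/2}$ and $\kappa=\sum_n(3C(T-t_0))^n/\sqrt{n!}$. Suppose that $w$ is bounded on a given ray, and iterate \eqref{ray} $n$ times along it. By \eqref{Sn} with $\lambda=1/2$, each entry of the remainder is $O((6C|t-s|)^n/\sqrt{n!})$ and so tends to $0$. Estimating the other terms by \eqref{Sn} with $\lambda=1$, we find that
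\be\label{step}
w(t,r)\le\kappa\,b(s)\quad\text{if $w$ is bounded on the ray from time $s$ to $(t,r)$.}
\ee
Every point of $\Delta$ is reached by a ray in $\Delta$ from time $t_0$. So it suffices to show that $w$ is locally bounded.

Let $Z$ be the closure of the set of times $t$ such that $w$ is unbounded near some $(t,r)\in\Delta$, and suppose that $Z\neq\emptyset$. The function $b$ is finite and lower semicontinuous. By Baire's theorem, there are an open interval $I$ meeting $Z$ and a number $L$ with $b\le L$ on $Z\cap I$. Choose $(t_*,r_*)\in\Delta$ with $t_*\in I$ near which $w$ is unbounded. Choose $\eta>0$ with $t_*+3\eta<r_*$ and $(t_*-\eta,t_*+\eta)\subset I$. We claim that
\[
w(t,t_*+3\eta)\le\kappa L\qquad\text{for }t\in[t_0,T],\ |t-t_*|<\eta.
\]
As $w$ is nonincreasing in $r$, this contradicts the choice of $(t_*,r_*)$.

The claim is clear for $t\in Z$. Otherwise, let $s$ be the first point of $Z$ on the way from $t$ to $t_*$. For $u\ne s$ between $s$ and $t$, the ray from time $t$ to $(u,t_*+2\eta)$ lies in $\Delta$, and its times avoid $Z$. By compactness $w$ is bounded on it, so \eqref{step} gives $w(u,t_*+2\eta)\le\kappa b(t)$. By monotonicity, $w\le\max(\kappa b(t),b(s))$ on the ray from time $s$ to $(t,t_*+3\eta)$. Now \eqref{step} gives $w(t,t_*+3\eta)\le\kappa b(s)\le\kappa L$.
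\end{proof}

The Baire argument is needed only because \eqref{bounded}, like \eqref{literal}, assumes no uniformity in the times.

\begin{lemma}[Propagation locality and uniqueness]\label{lem:unique}
Let $\Phi$ be a smooth solution of \eqref{multi} that satisfies \eqref{bounded}, with initial values $\Psi_0$. No permutation symmetry is assumed. Then $\Phi$ vanishes wherever \eqref{outside} holds for some particle. In particular, $\Psi_0=0$ implies $\Phi=0$.
\end{lemma}

\begin{proof}
Let $X=\supp_{3x}\Psi_0$ and $Y=\supp_{3y}\Psi_0\cup\Gr(X,\delta)$. Call a particle \emph{exterior} if it satisfies \eqref{outside}, that is, if $\dist(\bx_k,X)>|x_k^0|$ or $\dist(\by_\ell,Y)>|y_\ell^0|$, respectively. If $\Psi_0=0$, then $x_1$ is always exterior, so the last claim follows from the first.

We show, for every finite set $\Theta\ni0$, that $\Phi$ vanishes at configurations with times in $\Theta$ and an exterior particle. For $\Theta=\{0\}$ this holds by the definition of $X$ and $Y$. Every other $\Theta$ arises by repeatedly adding a new maximum or a new minimum. The two cases differ only in the direction of time. So we assume the statement for $\Theta$ and add a time $T>t_0:=\max\Theta\geq0$.

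\emph{Step 1: Domains.} A \emph{pattern} is a vector $\sigma\in(\Theta\cup\{*\})^{M+N}$. The particles marked $*$ are called \emph{moving}, and $\sigma(t)$ is the time vector obtained by replacing $*$ with $t$. For $r>t_0$ let
\[
D_\sigma(r)=\{\bq\in\Sigma_{\sigma(r)}:\ (\sigma(r),\bq)\text{ has an exterior particle}\}.
\]
The condition $\bq\in D_\sigma(r)$ is open in $(r,\bq)$. For $\bq\in D_\sigma(r)$, the triangle inequality gives the following.
\begin{itemize}
\item[(a)] Displacing each moving particle by at most $\eta<r-t_0$ yields a point of $D_\sigma(r-\eta)$. In particular, $D_\sigma(r)$ decreases with $r$.
\item[(b)] For $t_0\le t\le r$, the configuration $(\sigma(t),\bq)$ has an exterior particle and lies in $\sS_\delta^P$, where $P$ is the partition into the level sets of $\sigma$.
\item[(c)] Adding or removing a moving boson within distance $\delta$ of a moving fermion $x_k$ yields a point of $D_{\sigma'}(r)$, where $\sigma'$ is the new pattern.
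\end{itemize}
For adding a boson in (c), note that $d(y_\ell,z)=d(x_k,z)-\delta$. For removing one, note that if it was exterior, then its distance from $X$ exceeds $r+\delta$, so $x_k$ is exterior too.

Now set $\phi_\sigma(t)=\Phi(\sigma(t),\cdot)$ and, for $(t,r)\in\Delta$,
\[
a_N(t,r)=\max_\sigma\|\phi_\sigma(t)\|_{L^2(D_\sigma(r))},
\]
where $\sigma$ runs over the patterns with $N$ bosons. This function is nonincreasing in $r$ by (a), and lower semicontinuous by Fatou's lemma. By (b), the finiteness of $b(t)$ follows from \eqref{bounded} for $\Theta\cup\{t\}$, and $b(t_0)=0$ follows from the induction hypothesis.

\emph{Step 2: The inequality \eqref{ray}.} Patterns without moving particles contribute constants to the maximum and need no estimate. For the others, \eqref{multi} for the moving block reads $i\partial_t\phi_\sigma=h_*\phi_\sigma+f_\sigma$. Here $h_*$ is the sum of the $h_z$ over the moving particles, and $f_\sigma$ collects the absorption and emission terms. By (c) and the Cauchy--Schwarz inequality,
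\be\label{source}
\|f_\sigma(t)\|_{L^2(D_\sigma(r))}\le C\,(Sa(t,r))_N,
\ee
where $C$ depends only on $M$, $g$, and $\varphi$.

Take a ray in $\Delta$ from time $s$ to $(t,r)$ and a compact set $K\subset D_\sigma(r)$. Let $K_\eta$ be the set obtained from $K$ by the displacements in (a). By (a) and (b), $\phi_\sigma$ is smooth near the compact set of all $(u,\bq)$ with $u$ between $s$ and $t$ and $\bq\in K_{|t-u|}$. Multiply $\phi_\sigma$ by a cut-off function equal to $1$ near this set and apply Duhamel's formula. Finite propagation speed gives $\|e^{-i\eta h_*}v\|_{L^2(K)}\le\|v\|_{L^2(K_{|\eta|})}$, so
\[
\|\phi_\sigma(t)\|_{L^2(K)}\le\|\phi_\sigma(s)\|_{L^2(K_{|t-s|})}+\Bigl|\int_s^t\|f_\sigma(u)\|_{L^2(K_{|t-u|})}\,du\Bigr|.
\]
Insert $K_\eta\subset D_\sigma(r-\eta)$ and \eqref{source}, and take the supremum over $K$ and $\sigma$. The result is \eqref{ray}.

Lemma~\ref{lem:gronwall} now gives $a=0$. So the continuous function $\phi_\sigma(T)$ vanishes on the open set $\bigcup_{r>T}D_\sigma(r)=D_\sigma(T)$. This is the statement for $\Theta\cup\{T\}$.
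\end{proof}

\subsection{Commutator Condition}

Let $\sE$ be the space of boson-symmetric sequences $(\Xi^{(N)})$ whose entries lie in all Sobolev spaces. We require neither fermionic symmetry nor decay in $N$. By \eqref{W1}, each $W_k(s)$ maps $\sE$ to itself. For a time vector $\tau$, let $\bt=(t_1,\ldots,t_M)$ be its fermion times and let
\[
U_\tau=\prod_ze^{-iz^0h_z}
\]
be the free multi-time evolution on the corresponding sector.

\begin{lemma}\label{lem:comm}
Let $(\tau,\bq)\in\widehat\sS_\delta$ have $N$ bosons, and let $\Xi\in\sE$. Suppose that $s_i$ lies between $0$ and $t_{k_i}$ for each $i$, and that $|s_1|\ge\ldots\ge|s_n|>|t_k|$. Then
\[
U_\tau\Bigl(\bigl[W_{k_1}(s_1)\cdots W_{k_n}(s_n),\,W_k(t_k)\bigr]\Xi\Bigr)^{(N)}\quad\text{vanishes at }\bq.
\]
\end{lemma}

\begin{proof}
By the Leibniz rule for commutators, it suffices to treat a vector
\be\label{term}
W_{k_1}(s_1)\cdots W_{k_{i-1}}(s_{i-1})\,[W_l(s_i),W_k(t_k)]\,\Xi',\qquad l=k_i,\quad\Xi'\in\sE.
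\ee
We have $|t_l|\ge|s_i|>|t_k|$, so $l\ne k$ and $|\bx_l-\bx_k|>|t_l-t_k|+2\delta$ at $\bq$. For the same reason, none of the indices $k_1,\ldots,k_n$ equals $k$.

Write $W_j(s)=e^{ish_{x_j}}V_j(s)e^{-ish_{x_j}}$, where $V_j(s)$ is $V_j$ conjugated with the free boson evolution. The operator $V_j(s)$ acts pointwise in $\bx$, as
\[
V_j(s)=\sum_\nu\bigl(g_{j,\nu}^\dagger\,a(f_{j,\nu,s})+g_{j,\nu}\,a^\dagger(f_{j,\nu,s})\bigr),\qquad f_{j,\nu,s}=e^{ish_y}\varphi(\cdot-\bx_j)e_\nu.
\]
Here $e_1,\ldots,e_4$ is the standard basis of $\CCC^4$, and $a,a^\dagger$ are the bosonic annihilation and creation operators. They satisfy $[a(f),a^\dagger(f')]=\langle f,f'\rangle$ and $[a,a]=[a^\dagger,a^\dagger]=0$. Spin matrices of different fermions commute. By finite propagation speed, $\langle f_{l,\nu,s},f_{k,\nu',t_k}\rangle=0$ on the set
\[
R_s=\{|\bx_l-\bx_k|>|s-t_k|+2\delta\}.
\]
Hence $[V_l(s),V_k(t_k)]=0$ on $R_s$.

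Let $\sN_s$ be the space of $\Xi\in\sE$ such that $e^{-ish_{x_l}}e^{-it_kh_{x_k}}\Xi$ vanishes on $R_s$ in all sectors. It has three properties.
\begin{itemize}
\item[(i)] $[W_l(s),W_k(t_k)]$ maps $\sE$ into $\sN_s$, as we just showed.
\item[(ii)] $\sN_s$ is invariant under $W_l(s)$, and under all $W_j(s')$ with $j\ne k,l$. Indeed, after conjugation with $e^{-ish_{x_l}}e^{-it_kh_{x_k}}$ these operators act pointwise in $\bx_k$ and $\bx_l$.
\item[(iii)] $\sN_s\subseteq\sN_{s'}$ if $s$ lies between $t_k$ and $s'$, by finite propagation speed.
\end{itemize}
Read \eqref{term} from the commutator to the left. The times of the factors with index $l$ run monotonically from $s_i$ towards $t_l$, away from $t_k$. By (i)--(iii), the vector \eqref{term} lies in $\sN_{t_l}$. The factors of $U_\tau$ for particles other than $x_k,x_l$ act pointwise in $\bx_k,\bx_l$. So $U_\tau$ maps \eqref{term} to a function that vanishes on $R_{t_l}$, and this set contains $\bq$.
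\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\cT$ arrange a product of factors $W_k(s)$ so that $|s|$ decreases from left to right. Ties occur only on null sets below. We define
\be\label{Fdef}
F(\bt)=\sum_{n=0}^\infty\frac{(-i)^n}{n!}\sum_{k_1,\ldots,k_n=1}^M\int_0^{t_{k_1}}\!\!ds_1\cdots\int_0^{t_{k_n}}\!\!ds_n\;\cT\bigl[W_{k_1}(s_1)\cdots W_{k_n}(s_n)\bigr]\Psi_0
\ee
and, on \emph{all} space-time configurations,
\be\label{Phidef}
\Phi(\tau,\cdot)=U_\tau F^{(N)}(\bt).
\ee

\emph{Step 1: Convergence and first derivatives.} If all $|t_k|\le T$, then \eqref{Wn} gives
\be\label{Fbound}
|F(\bt)|_{p,\lambda/2}\le|\Psi_0|_{p,\lambda}\sum_{n=0}^\infty\frac{(MTC_pc_\lambda)^n}{\sqrt{n!}}.
\ee
Since $|\Psi_0|_{p,1}<\infty$, the series \eqref{Fdef} converges in every Sobolev norm of every sector, locally uniformly in $\bt$.

The integrands in \eqref{Fdef} do not depend on $\bt$. In each of these norms they are bounded, and they are continuous wherever the $|s_i|$ are distinct. By dominated convergence, integrating over all variables but one gives a continuous function of that variable and of the upper limits. So each term is $C^1$ in $\bt$. By the symmetry of the $\cT$-product, all $n$ integration variables contribute equally to its derivative. Shifting $n$ by one, we get
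\be\label{dF}
i\frac{\partial F}{\partial t_k}=\sum_{n=0}^\infty\frac{(-i)^n}{n!}\sum_{k_1,\ldots,k_n}\int_0^{t_{k_1}}\!\!ds_1\cdots\int_0^{t_{k_n}}\!\!ds_n\;\cT\bigl[W_k(t_k)W_{k_1}(s_1)\cdots W_{k_n}(s_n)\bigr]\Psi_0.
\ee
Termwise differentiation is justified because, by \eqref{Wn}, this series also converges locally uniformly. Thus $\tau\mapsto\Phi(\tau,\cdot)$ is $C^1$ in every Sobolev norm. By Sobolev embedding, $\Phi$ and all its spatial derivatives are $C^1$ functions of $(\tau,\bq)$, and the series and integrals can be evaluated pointwise. Clearly $\Phi(0,\cdot)=\Psi_0$.

\emph{Step 2: The equations.} The factors that $\cT$ places to the left of $W_k(t_k)$ in \eqref{dF} satisfy the hypothesis of Lemma~\ref{lem:comm}. Therefore
\be\label{left}
U_\tau\Bigl(i\frac{\partial F}{\partial t_k}\Bigr)^{(N)}=U_\tau\bigl(W_k(t_k)F\bigr)^{(N)}\qquad\text{on }\widehat\sS_\delta.
\ee
The right-hand side equals $U_{\tau-t_k}(V_ke^{-it_kH_0}F)^{(N)}$, where $t_k$ is subtracted from every entry of $\tau$. The operator $U_{\tau-t_k}$ has no factor for $x_k$, so it passes through the absorption term. This gives $A_k\Phi$, with the additional boson at time $t_k$.

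It also passes through the $\ell$-th emission term, except that its factor for $y_\ell$ acts on $g_{k,\nu_\ell}\varphi(\by_\ell-\bx_k)$. This function becomes $G_{k,\nu_\ell}(y_\ell-x_k)$, where
\[
\bigl(G_{k,\nu}(t,\cdot)\bigr)_{\nu=1,\ldots,4}=e^{-ith_y}\bigl(g_{k,\nu}\,\varphi\bigr)_{\nu=1,\ldots,4}
\]
is the cut-off Green function of \cite{LNT}. It is smooth and vanishes at $(t,\bz)$ if $|\bz|>|t|+\delta$. Write $\widehat E_{k\ell}$ for $E_{k\ell}$ with this replacement. Then \eqref{Phidef} and \eqref{left} give
\be\label{individual}
i\frac{\partial\Phi}{\partial x_k^0}=h_{x_k}\Phi+A_k\Phi+\sum_{\ell=1}^N\widehat E_{k\ell}\Phi,\qquad
i\frac{\partial\Phi}{\partial y_\ell^0}=h_{y_\ell}\Phi\qquad\text{on }\widehat\sS_\delta.
\ee
On $\sS_\delta^P$ we have $\widehat E_{k\ell}=E_{k\ell}$ if $x_k$ and $y_\ell$ are in the same block, and $\widehat E_{k\ell}=0$ otherwise. Summing \eqref{individual} over a block yields \eqref{multi}.

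\emph{Step 3: Smoothness.} Fix a partition of the fermions alone. Let $\Omega\subset\widehat\sS_\delta$ be the set where fermions in the same block have equal times and fermions in different blocks keep their safety distance. The bosons are arbitrary, in number and in location. Each sector of $\Omega$ is open in the coordinates given by the block times, the boson times, and $\bq$.

Suppose that all spatial derivatives of $\Phi$ are $C^n$ on every sector of $\Omega$. For $n=1$ this holds by Step~1. The right-hand sides of \eqref{individual} then have the same property. Indeed, they arise from $\Phi|_\Omega$ by spatial differentiation, multiplication by smooth functions, and integration against $\varphi$. So the first time derivatives of $\Phi$ on $\Omega$ have this property, and all spatial derivatives of $\Phi$ are $C^{n+1}$. By induction, $\Phi$ is smooth on $\Omega$. Every $\sS_\delta^P$ is a submanifold of such an $\Omega$, so $\Phi$ is smooth on $\sS_\delta$.

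\emph{Step 4: Summability.} We claim that, for $m\in\NNN_0$ and $T=\max_k|t_k|$,
\be\label{moments}
\sum_N(N+1)^m\|F^{(N)}(\bt)\|^2\le e^{C'_mT}\sum_N(N+1)^m\|\Psi_0^{(N)}\|^2,
\ee
with $C'_m$ independent of $\Psi_0$. First let $\Psi_0$ have finitely many nonzero sectors. Put $\epsilon_k=\sgn t_k$, and let $\Xi(r)$ be the value of $F$ at the times $\epsilon_k\min(r,|t_k|)$. Then $\Xi(0)=\Psi_0$ and $\Xi(T)=F(\bt)$. A time that is still running has the largest absolute value, so its factor stands leftmost in \eqref{dF}. Except at finitely many $r$, we thus have
\[
i\Xi'(r)=B(r)\Xi(r),\qquad B(r)=\sum_{k:\,|t_k|>r}\epsilon_kW_k(\epsilon_kr).
\]
By \eqref{Fbound}, $\|\Xi^{(N)}(r)\|$ decays faster than exponentially in $N$, uniformly in $r$. So we may differentiate termwise and sum by parts, and \eqref{flux} gives
\[
\frac d{dr}\sum_N(N+1)^m\|\Xi^{(N)}\|^2=2\sum_N\bigl((N+1)^m-(N+2)^m\bigr)j_N\le C'_m\sum_N(N+1)^m\|\Xi^{(N)}\|^2.
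\]
This proves \eqref{moments} for such $\Psi_0$. A general $\Psi_0$ is the limit in $|\cdot|_{0,1}$ of its truncations to finitely many sectors. By \eqref{Fbound}, the corresponding $F^{(N)}(\bt)$ converge in $L^2$, and \eqref{moments} follows from Fatou's lemma.

As $U_\tau$ is unitary, $\|\Phi\|_{\Sigma_\tau}\le\|F^{(N)}(\bt)\|$. For $\tau\in\Theta^{M+N}$, the vector $\bt$ lies in the finite set $\Theta^M$, so \eqref{moments} implies \eqref{sheetwise}. Under the hypothesis of item 4, \eqref{Fbound} gives $\|\Phi\|_{\Sigma_\tau}=O((2/\lambda)^N)$ for every $\lambda$. There are $|\Theta|^{M+N}$ sheets, so \eqref{literal} follows.

\emph{Step 5: The remaining claims.} Relabeling the fermions permutes the operators $W_k$ and $h_{x_k}$ along with the times $t_k$. So \eqref{Fdef} and \eqref{Phidef} pass the antisymmetry of $\Psi_0$ on to $\Phi$. Symmetry in the bosons holds because $F(\bt)\in\sE$. This is item~1. At $\bt=(t,\ldots,t)$, the series \eqref{Fdef} is \eqref{dyson}, which gives item~2. Item~3 is Lemma~\ref{lem:unique} applied to $\Phi$. Uniqueness is the same lemma applied to the difference of two solutions.
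\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}

This subsection is not needed for Theorem~\ref{thm}. We put the bosons in a thin layer that moves at almost the speed of light. Generic points of a null plane are spacelike separated, so nearly all the norm on each of $2^N$ sheets will lie in $\sS_\delta$.

\begin{proof}
Choose a normalized $\chi\in C_c^\infty(B_1(0))$ and a unit spinor $v$ with $\alpha^3v=v$. For $0<\varepsilon\le1$ let
\[
f_\varepsilon(y^1,y^2,y^3)=\varepsilon^{-1/2}\chi(y^1,y^2,y^3/\varepsilon)\,v,
\]
and let $\tilde f_\varepsilon$ be its translate by $(0,0,1)$. We first show that
\be\label{shift}
\|e^{-ih_y}f_\varepsilon-\tilde f_\varepsilon\|^2=O(\varepsilon).
\ee
Let $h$ be the symbol of $h_y$ at momentum $\bk$, where $k_3\neq0$. Put $\mu=(k_1^2+k_2^2+m_y^2)^{1/2}$ and $\omega=\sgn(k_3)(k_3^2+\mu^2)^{1/2}$. Then
\[
e^{-ih}=\cos\omega-i\frac h\omega\sin\omega,\qquad|(h-k_3)v|=\mu,\qquad|\omega-k_3|\le\min\Bigl(\mu,\frac{\mu^2}{|k_3|}\Bigr).
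\]
It follows that
\[
|e^{-ih}v-e^{-ik_3}v|\le\frac{|(h-\omega)v|}{|\omega|}+|\omega-k_3|\le\frac{(1+\mu)^2}{|k_3|}.
\]
The left-hand side is also at most $2$, so the integral of its square over $k_3$ is at most $8(1+\mu)^2$. Since $|\hat f_\varepsilon(\bk)|^2=\varepsilon|\hat\chi(k_1,k_2,\varepsilon k_3)|^2\le C\varepsilon(1+\mu)^{-6}$, we get \eqref{shift}.

Let $\psi\in C_c^\infty$ be a normalized antisymmetric $M$-fermion function supported where all $|\bx_k|>3+\delta$. Set $\Psi_0^{(0)}=0$ and
\[
\Psi_0^{(N)}=2^{-N/2}\,\psi\otimes f_\varepsilon^{\otimes N},\qquad\varepsilon=N^{-3},\quad N\geq1.
\]
There are at most $(3M+3N)^n$ derivatives of order $n$, and each has norm $O(2^{-N/2}N^{3n})$. All particles lie in a fixed compact set. Hence $\Psi_0\in\sH_c^\infty$. By Theorem~\ref{thm}, the only solution that could satisfy \eqref{literal} is \eqref{Phidef}.

Consider the $2^N$ vectors $\tau$ with all fermion times $0$ and all boson times in $\{0,1\}$. Since $F(0)=\Psi_0$, we have $\Phi(\tau,\cdot)=U_\tau\Psi_0^{(N)}$, whatever the coupling. Let $\Gamma_\tau$ be the product of $\psi$, a factor $f_\varepsilon$ for each boson at time $0$, and a factor $\tilde f_\varepsilon$ for each boson at time $1$. By \eqref{shift},
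\[
\|2^{N/2}\Phi(\tau,\cdot)-\Gamma_\tau\|=O(N\sqrt\varepsilon)=O(N^{-1/2}).
\]

Let $N\geq2$ and let $\bq$ be random with density $|\Gamma_\tau|^2$. All bosons lie in $B_2(0)$, so they keep their safety distance from the fermions. For two bosons with different times, the third coordinates differ by at least $1-2\varepsilon$. They can therefore violate the safety distance only if their distance in the $(y^1,y^2)$-plane is at most $2\sqrt\varepsilon$. Their positions in that plane are independent, with a bounded density that does not depend on $\varepsilon$. So this event has probability $O(\varepsilon)$, and $\bq\notin\Sigma_\tau$ has probability $O(N^2\varepsilon)=O(1/N)$.

Consequently $\|\Phi\|_{\Sigma_\tau}^2\ge2^{-N}(1-o(1))$, uniformly over these $2^N$ vectors $\tau$. For $\Theta=\{0,1\}$ and $m=0$, the $N$-th term of \eqref{literal} is at least $1-o(1)$, and the series diverges.
\end{proof}

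\section{Conclusions}\label{sec:concl}

The cut-off emission--absorption model is solved on all $\delta$-spacelike configurations by the explicit formulas \eqref{Fdef} and \eqref{Phidef}. Three properties of the model drive the proof: the interaction grows like $\sqrt N$, the bosons obey the canonical commutation relations, and free Dirac waves do not outrun light. The solution is square-summable sheet by sheet, with all moments of the boson number. Summability over all labeled sheets requires more decay in $N$ than membership in $\sH_c^\infty$ provides.

\end{document}
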